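\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\inter}{\mathsf{int}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\edges}{\mathsf{edges}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\torso}{\mathsf{torso}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}

\title{A Short Proof of Dynamic Meta-Kernelization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A protrusion decomposition splits a graph into a core and pieces of bounded treewidth, each attached to the core at boundedly many vertices.
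Bertram, Haun, Jensen, and Korhonen showed that an approximately optimal protrusion decomposition of a topological-minor-free graph can be maintained in logarithmic amortized time, with a constant number of changes to the core per update.
From this they obtained dynamic linear kernels for many problems on sparse graphs.

We give a short, self-contained proof of their theorem.
Our data structure greedily merges sets of edges that are well-linked and whose internal components are all attached to the entire boundary.
The same merging rule shrinks the core and rebalances the pieces.
The proof needs neither a dynamic treewidth data structure nor an algorithm for testing treewidth.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many NP-hard problems have linear kernels on sparse graphs, beginning with \textsc{Dominating Set} on planar graphs~\cite{AFN04}.
The meta-theorems of~\cite{BFLPST16,FLST20,KLPRRSS16} trace these kernels to one structure.
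A \emph{$(k,c)$-protrusion decomposition} is a rooted tree decomposition in which the root has at most $k$ children and a bag of at most $k$ vertices, and all other bags have at most $c$ vertices.
The subtrees hanging from the root are its \emph{protrusions}.
Replacing each of them by an equivalent graph of constant size gives a kernel of size $\OO(k)$.

Bertram, Haun, Jensen, and Korhonen~\cite{BHJK25} made this method dynamic.
Let $\mu_\eta(G)$ be the least size of a set $X$ with $\tw(G-X)\le\eta$, and let $|G|=|V(G)|+|E(G)|$.
An \emph{update} inserts or deletes an edge or an isolated vertex.
Subscripts of $\OO$ indicate a computable dependence on the listed parameters.
Their main theorem is the following.\footnote{The bounds in~\cite{BHJK25} are written without ``$+1$''. A non-empty graph has no $(0,c)$-protrusion decomposition, so the term is implicit there. We write it out in both theorems.}

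\begin{theorem}[{\cite[Theorem~1.2]{BHJK25}}]\label{thm:main}
There is a data structure that, given a graph $H$, an integer $\eta$, and a graph $G$ that stays $H$-topological-minor-free under updates, maintains an $(\OO_{H,\eta}(\mu_\eta(G)+1),\OO_{H,\eta}(1))$-protrusion decomposition of $G$.
Initialization takes $\OO_{H,\eta}(|G|\log|G|)$ and an update takes $\OO_{H,\eta}(\log|G|)$ amortized time.
Dynamic programming on the protrusions can be maintained alongside.
Every update changes only $\OO_{H,\eta}(1)$ protrusions and $\OO_{H,\eta}(1)$ vertices of the root bag.
\end{theorem}

Its principal consequence concerns kernels. The terms are defined in Section~\ref{sec:kernel}.

\begin{theorem}[{\cite[Theorem~1.3]{BHJK25}}]\label{thm:kernel}
Let $\G$ be a $\mathrm{CMSO}_2$-definable class excluding a topological minor, and let $\Pi$ be a problem that has finite integer index and is linearly treewidth-bounding on $\G$.
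For a graph $G$ that stays in $\G$ under updates, one can maintain a graph $K\in\G$ and an integer $\Delta\ge0$ with
\[\opt_\Pi(K)+\Delta=\opt_\Pi(G)\qquad\text{and}\qquad |K|\le\OO(\opt_\Pi(G)+1).\]
Initialization takes $\OO(|G|\log|G|)$ time. An update takes $\OO(\log|G|)$ amortized time and causes $\OO(1)$ updates to $K$.
\end{theorem}

\paragraph{Our contribution.}
We give a simpler proof of Theorem~\ref{thm:main}, including its detailed form from~\cite[Section~7]{BHJK25} (Theorem~\ref{thm:technical} below), and derive Theorem~\ref{thm:kernel}.
The proof of Theorem~\ref{thm:main} takes only two classical facts on trust: balanced separations in graphs of small treewidth, and Mader's bound on the number of edges.
The excluded topological minor enters only through a known static result, which~\cite{BHJK25} also uses and which we reprove in Appendix~\ref{sec:appendix}.
As a by-product, a version of the data structure works on arbitrary graphs (Proposition~\ref{prop:general}).

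\paragraph{Our techniques.}
The original proof, the only one we know of, has four main parts. Each is removed or replaced by a short argument.
\begin{enumerate}
\item To show that a root of large degree has children that can be merged, \cite{BHJK25} tailors an optimal decomposition to the current one, uncrosses the two in three stages, and treats dense torsos separately.
We maintain one additional invariant, \emph{tightness}. It makes a direct count possible, against any protrusion decomposition.
\item Treewidth is tested there by a modified Bodlaender--Kloks automaton.
We make only inclusion-minimal merges. The width of each stored subtree is then bounded in terms of the treewidth of the graph it represents, so one bit per node replaces the test.
\item Candidates for merging are maintained there under hyperedge updates, which alter the boundaries of nearby candidates.
We measure boundaries in $G$ itself, where they do not change, so a candidate stays valid as long as its members do.
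\item The protrusions are balanced there by adapting two routines from inside Korhonen's dynamic treewidth data structure~\cite{Kor25}.
We make a single pass of greedy merges along the access path.
\end{enumerate}
Unlike those of~\cite{BHJK25}, our protrusions need not have logarithmic depth. Neither theorem asks for this.

\paragraph{Related work.}
Several ingredients are borrowed.
The plan of an update is that of~\cite{BHJK25}: bring the affected leaves to the root, change the graph, and make a bounded number of merges.
So is the idea of indexing small connected ``chips'' by their boundaries.
Well-linked sets go back to Robertson and Seymour~\cite{RS91}.
From Korhonen~\cite{Kor24,Kor25} we take hierarchies of well-linked sets, the loop at each vertex, the potential function, and the well-linkedness arguments in Lemmas~\ref{lem:union}--\ref{lem:width}.
Our balancing pass is a form of splaying~\cite{ST85} (see~\cite{HRR23} for top trees), and Korhonen remarks in~\cite{Kor25} that a pure splay analysis would be possible.
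Tightness resembles the compactness of tree decompositions~\cite{CKLPPSW21}. In~\cite{BHJK25} it is required of the sets found by the local search, but is not kept as an invariant.

\paragraph{Organization of the paper.}
After an overview and preliminaries, Section~\ref{sec:clusters} introduces the merging rule.
Section~\ref{sec:existence} shows that merges exist, Section~\ref{sec:search} finds them, and Section~\ref{sec:balance} balances the protrusions.
Sections~\ref{sec:assembly} and~\ref{sec:kernel} prove the two theorems, and Section~\ref{sec:concl} concludes.

\section{Overview}\label{sec:overview}

We partition the edges of $G$, together with a loop at each vertex, into \emph{top clusters}, one for each protrusion.
Each top cluster is built from single edges and loops by repeated merges, and the tree of these merges is its tree decomposition.
Whether a few clusters may be merged depends only on their boundaries.

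Everything rests on one fact: among many clusters whose union has a small boundary, some can be merged (Lemma~\ref{lem:few}).
We use it four times.
It bounds the degrees in the trees.
It shows that only boundedly many top clusters can meet a protrusion of an optimal decomposition unless a merge is available.
It shows that the search for a merge needs to inspect only the beginning of each list of candidates.
Finally, it lets us reassemble the subtrees along a root-to-leaf path into boundedly many clusters.

An update takes apart the paths to at most three leaves, reassembles the pieces, and changes the graph.
This creates $\OO(1)$ top clusters, and $\OO(1)$ merges then restore the bound on their number.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are binary. In running times, $\log|G|$ is taken to be at least $1$.

\paragraph{Elements and boundaries.}
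The \emph{elements} of $G$ are its edges and one formal \emph{loop} $e_v$ for each vertex $v$, with $V(e_v)=\{v\}$.
For a set $A$ of elements, $\overline A$ is its complement, $V(A)$ is the set of its vertices, and $G[A]$ is the graph on $V(A)$ formed by the edges in $A$. Put
\[\bd(A)=V(A)\cap V(\overline A),\qquad \lambda(A)=|\bd(A)|,\qquad \inter(A)=V(A)\setminus\bd(A).\]
Disjoint sets share only boundary vertices.
The boundaries of $A\cup B$, $A\cap B$, and $A\setminus B$ lie in $\bd(A)\cup\bd(B)$.
The function $\lambda$ is symmetric and submodular, as one checks vertex by vertex, so
\begin{equation}\label{eq:submod}
\begin{aligned}
\lambda(A\cup B)+\lambda(A\cap B)&\le\lambda(A)+\lambda(B),\\
\lambda(A\setminus B)+\lambda(B\setminus A)&\le\lambda(A)+\lambda(B).
\end{aligned}
\end{equation}

\paragraph{Families.}
A \emph{family} is a collection $\F$ of pairwise disjoint non-empty sets of elements.
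The notations $V(\F)$, $\bd(\F)$, $\lambda(\F)$, and $G[\F]$ refer to its union.
Call two members adjacent if they share a vertex outside $\bd(\F)$.
The connected components of this relation are the \emph{internal components} of $\F$.

\begin{observation}\label{obs:components}
A non-empty subfamily $\F'\subseteq\F$ satisfies $\bd(\F')\subseteq\bd(\F)$ if and only if it is a union of internal components of $\F$.
If these components all have boundary $S$, then $\bd(\F')=S$.
\end{observation}
\begin{proof}
The set $\bd(\F')\setminus\bd(\F)$ consists of the vertices outside $\bd(\F)$ shared by a member of $\F'$ and a member of $\F\setminus\F'$. This gives the first claim.
For the second, $\bd(\F')\subseteq S$ is clear, and $S\subseteq V(\F')\cap\bd(\F)\subseteq\bd(\F')$.
\end{proof}

\paragraph{Known results.}
We use two classical lemmas.

\begin{lemma}[{see \cite[Section~7.6]{CFK15}}]\label{lem:sep}
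If $\tw(G)<t$ and $Z\subseteq V(G)$, then $V(G)=U_1\cup U_2$, where $|U_1\cap U_2|\le t$, no edge joins $U_1\setminus U_2$ to $U_2\setminus U_1$, and each of these two differences contains at most $\frac23|Z|$ vertices of $Z$.
\end{lemma}

\begin{lemma}[\cite{Mad67,BT98}]\label{lem:mader}
An $n$-vertex graph without a topological $K_h$-minor has $\OO(h^2n)$ edges.
\end{lemma}

The static version of Theorem~\ref{thm:main} follows from Kim et al.~\cite{KLPRRSS16}, as shown in~\cite[Lemma~2]{KST18}. A proof is in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:static}
From $H$ and $\eta$ one can compute an integer $c\ge1$ such that every $H$-topological-minor-free graph $G$ has an $(\OO_{H,\eta}(\mu_\eta(G)+1),c)$-protrusion decomposition.
\end{lemma}

\section{Clusters}\label{sec:clusters}

\subsection{The merging rule}

A family $\F$ is
\begin{itemize}
\item \emph{well-linked} if it cannot be split into two subfamilies that both have boundary size less than $\lambda(\F)$,
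\item \emph{tight} if no non-empty subfamily has a proper subset of $\bd(\F)$ as its boundary, and
\item \emph{mergeable} if it is well-linked and tight and has at least two members.
\end{itemize}
By Observation~\ref{obs:components}, tightness says that every internal component has boundary $\bd(\F)$.
A mergeable family is \emph{minimal} if no proper subfamily is mergeable.
A \emph{cluster} is a non-empty set of elements whose family of singletons is well-linked and tight.
In particular, a single element forms a cluster.

The use of tightness is that a set which enters a cluster without cutting its interior must reach its whole boundary.

\begin{lemma}\label{lem:reach}
If a set $P$ of elements intersects a cluster $A$ and $\bd(P)\cap\inter(A)=\emptyset$, then $\bd(A)\subseteq V(P)$.
\end{lemma}
\begin{proof}
We have $\bd(A\cap P)\subseteq V(A)\cap(\bd(A)\cup\bd(P))=\bd(A)$.
By tightness, $\bd(A)=\bd(A\cap P)\subseteq V(P)$.
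\end{proof}

\begin{lemma}\label{lem:union}
The union $U$ of a mergeable family $\F$ of clusters is a cluster.
\end{lemma}
\begin{proof}
Say that $P$ \emph{crosses} $A$ if both $P$ and $\overline P$ intersect $A$.

For tightness, let $\emptyset\ne P\subseteq U$ with $\bd(P)\subseteq\bd(U)$.
If $P$ crosses no member of $\F$, then $\bd(P)=\bd(U)$ because $\F$ is tight.
Suppose that $P$ crosses $A\in\F$.
Since $\inter(A)$ avoids $\bd(U)$, Lemma~\ref{lem:reach} applies to $P$ and to $\overline P$, and gives $\bd(A)\subseteq\bd(P)\subseteq\bd(U)$.
Tightness of $\F$ forces $\bd(A)=\bd(U)$, so again $\bd(P)=\bd(U)$.

For well-linkedness, suppose that $U$ splits into $P_1,P_2$ with $\lambda(P_1),\lambda(P_2)<\lambda(U)$, and choose the split so that $P_1$ crosses as few members as possible.
It crosses some $A\in\F$, as $\F$ is well-linked.
As $A$ is well-linked, we may assume $\lambda(A\cap P_1)\ge\lambda(A)$.
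Since $A\setminus P_2=A\cap P_1$, the inequalities~\eqref{eq:submod} give $\lambda(P_1\cup A)\le\lambda(P_1)$ and $\lambda(P_2\setminus A)\le\lambda(P_2)$.
The split $(P_1\cup A,P_2\setminus A)$ contradicts our choice.
\end{proof}

Put $f(\ell)=4^{\ell^2}$ and $w(t)=3t\,(f(6t)+1)$.

\begin{lemma}\label{lem:few}
A family $\F$ with $\lambda(\F)\le\ell$ and $|\F|>f(\ell)$ has a mergeable subfamily.
\end{lemma}
\begin{proof}
We assume that there is none and show $|\F|\le f(\ell)$ by induction on $\ell$.
For $S\subseteq\bd(\F)$, let $\F_S$ be the union of the internal components with boundary $S$.
By Observation~\ref{obs:components}, a non-empty $\F_S$ has boundary $S$ and is tight.
So either $|\F_S|\le1$, or $\F_S$ is not well-linked and splits into two subfamilies with boundary size at most $\ell-1$.
For $\ell=0$ this gives $|\F|\le1$, and for $\ell\ge1$ it gives $|\F|\le2^\ell\cdot2f(\ell-1)\le f(\ell)$.
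\end{proof}

\begin{lemma}\label{lem:width}
Let $\M$ be a minimal mergeable family of clusters with $\tw(G[\M])<t$.
Then $|\M|$, $\lambda(\M)$, and $\sum_{A\in\M}\lambda(A)$ are all at most $w(t)$.
\end{lemma}
\begin{proof}
We first show that a cluster $A$ with $\tw(G[A])<t$ has $\lambda(A)\le3t$.
Apply Lemma~\ref{lem:sep} to $G[A]$ and $Z=\bd(A)$, and split $A$ into $A_1,A_2$ with $V(A_i)\subseteq U_i$.
Every vertex of $\bd(A_i)$ lies in $U_1\cap U_2$ or in $Z\cap(U_i\setminus U_{3-i})$.
Hence $\lambda(A_i)\le t+\frac23\lambda(A)$ for both $i$, and well-linkedness gives $\lambda(A)\le3t$.

This bound holds for the members of $\M$ and, by Lemma~\ref{lem:union}, for their union.
Removing one member from $\M$ thus leaves a family with boundary size at most $6t$ and no mergeable subfamily.
By Lemma~\ref{lem:few}, $|\M|\le f(6t)+1$, and the three bounds follow.
\end{proof}

\subsection{Cluster forests}\label{sec:forest}

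A \emph{cluster forest} is a rooted forest whose leaves are the elements of $G$, and in which the children of every non-leaf node form a minimal mergeable family.
Here we identify a node with the set of elements below it.
All nodes are clusters by Lemma~\ref{lem:union}.
The roots are the \emph{top clusters}, and $N$ denotes their number.

Add a node $r$ whose children are the top clusters.
Give each leaf $e$ the bag $V(e)$.
Give every other node, including $r$, the union of the boundaries of its children as its bag.

\begin{lemma}\label{lem:td}
This is a tree decomposition of $G$.
For a node $A\neq r$, the bags of $A$ and its parent intersect in $\bd(A)$, and the subtree at $A$ is a tree decomposition of $G[A]$.
If $\tw(G[A])<t$, then each node of this subtree has at most $w(t)$ children and a bag of size at most $w(t)$.
\end{lemma}
\begin{proof}
Let $T_v$ be the smallest subtree that connects the leaves incident with a vertex $v$.
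The tree edge above $A$ is in $T_v$ exactly when $v\in\bd(A)$.
So the nodes whose bags contain $v$ are exactly those of $T_v$, which gives the first two sentences.
The last follows from Lemma~\ref{lem:width}.
\end{proof}

\paragraph{Constants.}
Take $c$ from Lemma~\ref{lem:static} and define, in this order,
\[\omega=w(2c),\qquad L=f(\omega)+1,\qquad \theta=L\omega^2,\qquad \alpha=w(\theta).\]
From now on $\OO(\cdot)$ hides a computable dependence on $H$ and $\eta$.
We maintain a cluster forest with the following property.

\begin{invariant}\label{inv}
Every node $A$ of the forest has $\tw(G[A])<\theta$.
\end{invariant}

By Lemma~\ref{lem:td}, all degrees, bags, and boundaries in the forest then have size at most $\alpha$.
A node is \emph{narrow} if all bags in its subtree have size at most $\omega$.
By the same lemma, $A$ is narrow whenever $\tw(G[A])<2c$.
A family is \emph{small} if it consists of at most $\omega$ narrow top clusters and has at most $\omega$ boundary vertices.

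\paragraph{Representation.}
A node stores its parent, children, bag, and boundary, and whether it is narrow.
A vertex $v$ stores a doubly linked list of the top clusters with $v$ on their boundary, and its length.
A family of top clusters has $v$ on its boundary exactly when it contains some but not all of this list.
So for $\OO(1)$ top clusters we can compute the boundary of their union, and find a minimal mergeable subfamily if there is one, in $\OO(1)$ time by brute force.
We restructure the forest by two operations, each taking $\OO(1)$ time.
To \emph{merge} a minimal mergeable family of top clusters is to give them a new parent.
To \emph{dissolve} a non-leaf top cluster is to delete that node, so that its children become top clusters.

\section{Existence of mergeable top clusters}\label{sec:existence}

This section shows that the number of top clusters is nearly optimal once no small merge remains.

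\begin{lemma}\label{lem:exist}
Suppose that $G$ has a $(k,c)$-protrusion decomposition with root bag $R$, and that no small family is mergeable.
Then all but $\OO(k)$ top clusters are single edges with both ends in $R$.
\end{lemma}
\begin{proof}
Call a top cluster \emph{free} if it contains no loop $e_v$ with $v\in R$.
At most $k$ top clusters are not free, and the interior of a free one avoids $R$.

Fix one protrusion of the given decomposition.
Let $Y$ be the set of its vertices outside $R$ and $S$ the set of its vertices in $R$, so that $|S|\le c$.
Let $P$ be the set of elements with a vertex in $Y$.
Then $V(P)\subseteq Y\cup S$ and $\bd(P)\subseteq S$.
Let $\F$ be the family of free top clusters that intersect $P$.
By Lemma~\ref{lem:reach},
\begin{equation}\label{eq:inside}
\bd(A)\subseteq Y\cup S\qquad\text{for all }A\in\F.
\end{equation}

First, $\F$ has no mergeable subfamily.
Indeed, \eqref{eq:inside} gives $V(\F)\cap R\subseteq S$, and $\tw(G-R)<c$, so $\tw(G[\F])<2c$.
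All members of $\F$ are therefore narrow, and a minimal mergeable subfamily would be small by Lemma~\ref{lem:width}.

Second, $\lambda(\F)\le c+c\alpha$.
Let $v\in\bd(\F)\setminus S$.
Then $v\in Y$ by~\eqref{eq:inside}, and $v\in\bd(B)$ for a top cluster $B\notin\F$.
All elements at $v$ are in $P$, so $B$ intersects $P$ and hence is not free.
Thus $B$ also intersects $\overline P$, although its boundary vertex $v$ is not in $V(\overline P)$.
By Lemma~\ref{lem:reach}, $\inter(B)$ meets $\bd(\overline P)\subseteq S$.
Top clusters have disjoint interiors, so there are at most $c$ such $B$, each with at most $\alpha$ boundary vertices.

Lemma~\ref{lem:few} now gives $|\F|\le f(c+c\alpha)$.
Over all protrusions, this accounts for $\OO(k)$ free top clusters.
Any other free top cluster $A$ consists of edges inside $R$, so $\bd(A)=V(A)$.
Each edge $e\in A$ has $\bd(\{e\})=V(e)\subseteq\bd(A)$, so tightness gives $V(e)=V(A)$, and $A=\{e\}$.
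\end{proof}

\section{Dynamic local search}\label{sec:search}

We next find a merge whenever a small one exists. The family that we find may be somewhat larger.

\begin{lemma}\label{lem:search}
There is an index of the top clusters with the following operations.
\begin{itemize}
\item $\mathsf{Refresh}$: Given the top clusters that have appeared or disappeared since the previous refresh, update the index in $\OO(\log|G|)$ time for each of them.
We assume that no union of the other top clusters has changed its boundary.
\item $\mathsf{Query}$: Directly after a refresh, in $\OO(1)$ time, return a minimal mergeable family of at most $L\omega$ narrow top clusters, or correctly report that no small family is mergeable.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{chip} is a small family with exactly one internal component.
A chip with boundary $S$ is a connected component of the graph on all top clusters in which two are adjacent when they share a vertex outside $S$.
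Hence distinct chips with the same boundary are disjoint.

A vertex of a chip that is not on its boundary is incident with at most $\omega$ top clusters, since all of them belong to the chip.
So the members of a chip containing $A$ are reached from $A$ in fewer than $\omega$ steps through vertices whose lists have length at most $\omega$.
Only $\OO(1)$ top clusters can be reached in this way.
Thus $A$ lies in $\OO(1)$ chips, and we can list them in $\OO(1)$ time.

For each set $S$ that is the boundary of a chip, we keep a list of the chips with boundary $S$.
The sets $S$ are kept in a balanced search tree, and each top cluster points to its chips.
Let $\mathcal C_S$ be the union of the first $L$ chips in the list of $S$, or of all of them if there are fewer.
Call $S$ \emph{ripe} if $\mathcal C_S$ has a mergeable subfamily.
We also keep a list of the ripe sets.

By our assumption, a family of surviving top clusters neither starts nor stops being a chip or being mergeable.
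So a refresh deletes the chips containing a cluster that has disappeared, inserts the chips containing a new one, and retests ripeness for each list that changed.

A query returns a minimal mergeable subfamily of $\mathcal C_S$ for a ripe $S$, if there is one.
It remains to show that $S=\bd(\M)$ is ripe whenever $\M$ is small and mergeable.
By tightness, the internal components of $\M$ are chips with boundary $S$.
If there are at most $L$ chips with this boundary, then $\M\subseteq\mathcal C_S$.
Otherwise $|\mathcal C_S|\ge L>f(\omega)$ and $\bd(\mathcal C_S)\subseteq S$, so Lemma~\ref{lem:few} applies.
\end{proof}

\section{Balancing protrusions}\label{sec:balance}

Before changing an element, we \emph{expose} it, that is, make it a top cluster by itself.
Put $d=f(2\alpha)+1$.
We use the potential
\[\Phi=\sum_A(\deg(A)-1)\log|A|,\]
where $A$ ranges over the non-leaf nodes of the forest and $\deg(A)$ is the number of children.

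\begin{lemma}\label{lem:expose}
Given an element $e$, we can replace the top cluster containing it by at most $d$ top clusters, one of which is $\{e\}$, preserving Invariant~\ref{inv} and leaving the other trees untouched.
For some $m\ge0$, this takes $\OO(1+m)$ time and increases $\Phi$ by at most $(2d+1)\log|G|-\lfloor m/d\rfloor$.
\end{lemma}
\begin{proof}
Let $A_1\subset\dots\subset A_p$ be the proper ancestors of $e$ in the forest. If there are none, we do nothing.
Otherwise, dissolve them from the top down.
This releases $\{e\}$ and further clusters $B_1,\dots,B_m$, where $m\ge p$.
We list the children of $A_1$ first, then those of $A_2$, and so on.
Put $U_i=\{e\}\cup B_1\cup\dots\cup B_i$ and $n_i=|U_i|$, with $n_i=n_m$ for $i>m$.

If $B_i$ was a child of $A_j$, then $U_i$ is a union of children of $A_j$. This has two consequences.
First, $\lambda(U_i)\le\alpha$, so any set of consecutive $B_i$'s has at most $2\alpha$ boundary vertices.
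Second, $n_i\le|A_j|$. Exactly $\deg(A_j)-1$ of the $B_i$ were children of $A_j$, so dissolving lowered $\Phi$ by at least $\sum_{i=1}^m\log n_i$.

\emph{Reassembly.}
To \emph{reduce} a family of top clusters, merge minimal mergeable subfamilies until none is left.
Cut $B_1,\dots,B_m$ into consecutive batches of $d$ clusters, the last possibly shorter, and start with an empty \emph{pool}.
In round $j$, reduce the $j$th batch, add the result to the pool, and reduce the pool.
By Lemma~\ref{lem:few}, each reduction ends with fewer than $d$ clusters.
So a round takes $\OO(1)$ time, and we finish with $\{e\}$ and fewer than $d$ other clusters.
Every new node is a subset of $A_p$, so Invariant~\ref{inv} is preserved.

\emph{Potential.}
Let a merge of $q$ clusters into a node $A$ issue $q-1$ tokens of price $\log|A|$ each.
Reassembly raises $\Phi$ by the total price of the tokens, of which there are at most $m$.
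Number them in order of issue.
Before round $j$, we have processed $(j-1)d$ clusters and fewer than $d$ remain, so more than $(j-2)d$ tokens have been issued.
Hence, if token $i$ is issued in round $j$, then $jd\le i+2d$, and its price is at most
\[\log n_{jd}\le\log n_{i+2d}.\]
Now suppose that the $j$th batch has $d$ members and $n_{jd}\le2n_{(j-1)d}$.
The batch contains at most $n_{jd}/2$ elements, and reducing it makes at least one merge.
So some token of this round costs at least $1$ less than the bound above.
There are $\lfloor m/d\rfloor$ batches with $d$ members, and at most $\log|G|$ of them have $n_{jd}>2n_{(j-1)d}$.
Altogether, $\Phi$ increases by at most
\[\sum_{i=1}^m(\log n_{i+2d}-\log n_i)-\lfloor m/d\rfloor+\log|G|.\]
The sum telescopes to at most $2d\log|G|$.
\end{proof}

\section{Assembling the data structure}\label{sec:assembly}

The detailed form of Theorem~\ref{thm:main} uses the following notions from~\cite{BHJK25}.
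A protrusion decomposition with root $r$ is \emph{normal} if each vertex and each edge lies in a non-root bag.
It is \emph{annotated} if its protrusions are binary and each node $x$ stores the set $\edges(x)$ of edges for which $x$ is the highest node containing both ends.
The hypergraph $\torso(r)$ has a hyperedge $\bag(r)\cap\bag(x)$ for each child $x$ of $r$.
A \emph{tree decomposition automaton} with evaluation time $\tau\ge1$ computes the state of a node $x$ in time $\tau$ from $\bag(x)$, $\edges(x)$, and the bags and states of the children of $x$.

\begin{theorem}\label{thm:technical}
Given $H$ and $\eta$, and starting from the empty graph, one can maintain a normal annotated $(\OO(\mu_\eta(G)+1),\OO(1))$-protrusion decomposition of an $H$-topological-minor-free graph $G$, together with $\torso(r)$, in $\OO(\log|G|)$ amortized time per update.
The states of a given automaton on all protrusions can be maintained at the cost of a factor $\tau$.

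Each update removes and adds $\OO(1)$ protrusions in the worst case, and leaves all others unchanged, including their annotations and states.
It reports these protrusions and the resulting $\OO(1)$ changes to $\bag(r)$, $\edges(r)$, and $\torso(r)$.
\end{theorem}
\begin{proof}
We maintain a cluster forest satisfying Invariant~\ref{inv}, the index of Lemma~\ref{lem:search}, and a search tree that locates the leaf of each element.
By Lemmas~\ref{lem:static}, \ref{lem:exist}, and~\ref{lem:mader}, there is a computable integer $C$ such that
\begin{equation}\label{eq:size}
N\le C(\mu_\eta(G)+1)
\end{equation}
whenever no small family is mergeable.
We keep~\eqref{eq:size} true after every update.
The decomposition of Lemma~\ref{lem:td} is then a normal $(\alpha C(\mu_\eta(G)+1),\alpha)$-protrusion decomposition.

\paragraph{Updates.}
Let $e$ be the element to be inserted or deleted, and let $D=\{e\}\cup\{e_v: v\in V(e)\}$, so that $|D|\le3$.
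\begin{enumerate}
\item Expose the elements of $D$ that are present and discard their leaves. Update $G$. Create a new leaf, as a top cluster, for each element of $D$ that is now present. Refresh the index.
\item Repeat up to $3d+C$ times: query the index, stop if it returns no family, and otherwise merge the family and refresh.
\end{enumerate}

\paragraph{Correctness.}
In step~1, a set $A$ of elements disjoint from $D$ keeps its boundary.
Indeed, only vertices $v\in V(e)$ could be affected, and if $v\in V(A)$, then the loop $e_v\notin A$ puts $v$ on the boundary both before and after.
So we still have a cluster forest, the stored data of the surviving nodes remain correct, and the assumption of $\mathsf{Refresh}$ holds.

A merge in step~2 joins at most $L\omega$ narrow clusters.
The new bag has size at most $L\omega^2=\theta$, and the bags below it have size at most $\omega$.
The new subtree therefore has width less than $\theta$, which proves Invariant~\ref{inv} for the new node.

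An update lowers $\mu_\eta(G)$ by at most one, since deleting one vertex also deletes $e$.
Step~1 raises $N$ by at most $3d$.
So after step~1, inequality~\eqref{eq:size} fails by at most $3d+C$.
Step~2 either lowers $N$ by that much, or stops because no small family is mergeable.
In both cases~\eqref{eq:size} holds again.

\paragraph{Running time.}
The net effect of each step is to remove and add $\OO(1)$ top clusters.
The index sees only these net changes, so the refreshes take $\OO(\log|G|)$ time.
Each merge in step~2 raises $\Phi$ by $\OO(\log|G|)$, and creating or discarding an isolated leaf does not affect $\Phi$.
The potential starts at zero and is never negative.
By Lemma~\ref{lem:expose}, a suitable constant multiple of $\Phi$ gives amortized time $\OO(\log|G|)$.

\paragraph{Annotations and states.}
Each node $A$ also stores the set $\ext(A)$ of the $\OO(1)$ edges of $A$ with both ends in $\bd(A)$.
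By Lemma~\ref{lem:td}, the highest node containing both ends of an edge $e$ is the lowest ancestor $A$ of its leaf with $e\notin\ext(A)$, or $r$ if there is none.
Thus $\edges(A)=\emptyset$ for a leaf.
For a non-leaf node $A$, the union of $\ext(B)$ over its children $B$ splits into $\ext(A)$ and $\edges(A)$.
We present a node with $q>2$ children as a binary tree of $q-1$ copies of its bag, and the highest copy receives $\edges(A)$.

All this information, and the automaton states, are computed from the children in $\OO(\tau)$ time when a node is created.
They never change afterwards, because the subtree and the boundaries in it do not.
Finally, each top cluster $A$ contributes only $\bd(A)$ to $\bag(r)$ and $\torso(r)$, and only $\ext(A)$ to $\edges(r)$.
These objects therefore undergo $\OO(1)$ net changes per update, which we apply and report.
\end{proof}

Theorem~\ref{thm:main} follows by inserting the vertices and then the edges of the initial graph one at a time.

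\section{Dynamic kernelization}\label{sec:kernel}

We derive Theorem~\ref{thm:kernel} by the usual protrusion replacement~\cite{BFLPST16}, applied at each node as in~\cite{BHJK25}.
In this section constants may depend non-computably on $\Pi$ and $\G$.

A problem $\Pi$ is a set of pairs $(G,k)$ with $k\in\mathbb Z$, in which all pairs with $k<0$ have the same answer.
We write $\opt_\Pi(G)$ for the least $k$ with $(G,k)\in\Pi$, or the greatest in a maximization problem.
The problem is \emph{linearly treewidth-bounding} on $\G$ if, for some $\eta$, we have $\mu_\eta(G)\le\OO(\opt_\Pi(G))$ on $\G$.

Let $J$ and $J'$ be graphs containing a vertex set $S$. Their other vertices may be renamed freely.
We call $J$ \emph{equivalent} to $J'$ over $S$ with \emph{offset} $\Delta$ if, for every $k$ and every graph $F$ that meets them only in $S$,
\[(F\cup J,k)\in\Pi\iff(F\cup J',k-\Delta)\in\Pi\qquad\text{and}\qquad F\cup J\in\G\iff F\cup J'\in\G.\]
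\emph{Finite integer index} means that, for each $S$, the first condition (with any offset) defines finitely many classes.
The second does so too when $\G$ is $\mathrm{CMSO}_2$-definable~\cite[Lemma~3.2]{BFLPST16}.
Hence there are finitely many equivalence classes over $S$.

Each class has a \emph{representative} to which all its graphs are equivalent with non-negative offset.
To see this, consider the triples $(J,F,k)$ with $J$ in the class for which the answer to $(F\cup J,k)$ differs from the answer for negative parameters.
If there are none, offset $0$ works throughout the class.
Otherwise take a triple $(J_0,F,k)$ with $k$ least.
If $J$ is equivalent to $J_0$ with offset $\Delta$, then $(J,F,k+\Delta)$ is also such a triple, so $\Delta\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Run the data structure of Section~\ref{sec:assembly} with the above $\eta$ and a topological minor $H$ excluded by $\G$.
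Fix representatives for all $|S|\le\alpha$. They have size $\OO(1)$.
At each node $A$ we store a representative $J_A$ and an integer $\Delta_A\ge0$ such that $G[A]$ is equivalent to $J_A$ over $\bd(A)$ with offset $\Delta_A$.
The vertices of $J_A$ outside $\bd(A)$ are private to $A$.

For a leaf we read these from a finite table.
For a new node $A$ with children $B_1,\dots,B_q$, the graphs $G[B_i]$ meet each other and the rest of $G$ only in their boundaries.
Replacing them one at a time shows that $G[A]$ is equivalent to $\bigcup_iJ_{B_i}$ over $\bd(A)$ with offset $\sum_i\Delta_{B_i}$.
This union has size $\OO(1)$, so a finite table gives its representative and a further offset.
The extra time is $\OO(1)$ per node created.

Let $K$ be the union of the $J_A$, and $\Delta$ the sum of the $\Delta_A$, over the top clusters $A$.
The same replacement argument gives $K\in\G$ and $\opt_\Pi(K)+\Delta=\opt_\Pi(G)$.
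By~\eqref{eq:size}, $|K|\le\OO(N)\le\OO(\opt_\Pi(G)+1)$.
For each vertex and edge of $K$ we count, in a search tree, the graphs $J_A$ that contain it.
An update changes $\OO(1)$ top clusters, and so causes $\OO(1)$ updates to $K$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We reproved the main theorem of~\cite{BHJK25} using one greedy merging rule.
Sections~\ref{sec:clusters}--\ref{sec:balance} depend on $H$ and $\eta$ only through the number $c$.
This yields a version for arbitrary graphs, of the kind suggested in the conclusions of~\cite{BHJK25}.

\begin{proposition}\label{prop:general}
Given $c\ge1$, one can maintain an $(\OO_c(k),\OO_c(1))$-protrusion decomposition of an arbitrary graph $G$ in $\OO_c(\log|G|)$ amortized time per update, where $k$ is least such that the current graph has a $(k,c)$-protrusion decomposition.
\end{proposition}
\begin{proof}
Continue step~2 of each update until the query returns no family.
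Each merge lowers $N$, so it is paid for by adding a multiple of $N\log|G|$ to the potential.
Since $N\le|G|$, this term grows by $\OO_c(\log|G|)$ in step~1.
Omit from the decomposition the top clusters that are single edges, keeping their ends in the root bag.
By Lemma~\ref{lem:exist}, the root has $\OO_c(k)$ remaining children and a bag of size $\OO_c(k)$.
\end{proof}

In this version the number of changed protrusions is constant only in the amortized sense.
Our proof also leaves open whether the update time in Theorem~\ref{thm:main} can be made worst-case.

\appendix
\section{The static decomposition}\label{sec:appendix}

The following argument is that of~\cite{KLPRRSS16,KST18}. We include it for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Let $h=\max(2,|V(H)|)$, so that $G$ has no topological $K_h$-minor.
Let $a=\OO(h^2)$ be an integer bound on the edge density given by Lemma~\ref{lem:mader}.

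We begin with a claim.
\emph{Let $Z\subseteq V(G)$, and let $C_1,\dots,C_q$ be disjoint connected vertex sets of $G-Z$.
Then at most $a|Z|$ of them have $h$ or more neighbors in $Z$, and they have at most $(a+4^a)|Z|+1$ distinct neighborhoods in $Z$.}
Start with the edgeless graph on $Z$.
For each $i$ in turn, join two neighbors of $C_i$ that are not yet adjacent, if there are any.
The result is a topological minor of $G$.
So it has at most $a|Z|$ edges and no $K_h$, and, being $2a$-degenerate, at most $4^a|Z|+1$ cliques.
Each $C_i$ either contributed an edge or has a clique as its neighborhood in $Z$. This proves the claim.

Take $X$ with $|X|=\mu_\eta(G)$ and a rooted tree decomposition of $G-X$ of width at most $\eta$.
Let $V_x$ be the union of the bags in the subtree at $x$.
Call a connected vertex set of $G-X$ \emph{rich} if it has at least $h$ neighbors in $X$.
Visit the nodes bottom-up, and mark $x$ if $V_x$ contains a rich set $C_x$ that avoids all bags marked so far.

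After the visit to $x$, every rich subset of $V_x$ meets a marked bag.
This is clear if $x$ is unmarked.
If $x$ is marked, it follows by induction, since a connected subset of $V_x$ avoiding $\bag(x)$ lies in $V_y$ for a child $y$.
So if $z$ is marked after $x$, then $C_z$ avoids $\bag(x)$ and is not contained in $V_x$, and is therefore disjoint from $V_x$.
The sets $C_x$ are thus pairwise disjoint, and by the claim at most $a|X|$ nodes are marked.

Also mark the lowest common ancestors of all pairs of marked nodes.
This at most doubles their number, and each component of unmarked nodes is now adjacent to at most two marked nodes.
Let $R$ be the union of $X$ and the marked bags, so that $|R|\le\OO_{H,\eta}(|X|)$.
A component of $G-R$ is not rich, and has at most $2(\eta+1)$ neighbors in $R\setminus X$.
By the claim, these components have $\OO_H(|R|+1)$ distinct neighborhoods.
For each such neighborhood $S$, take a tree decomposition of width at most $\eta$ of the union of the components with neighborhood $S$, add $S$ to every bag, and attach it to a root with bag $R$.
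This proves the lemma with $c=h+3\eta+3$.
\end{proof}

\end{document}
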